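\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\Dan}{D_k^{\mathrm{an}}}
\newcommand{\Dqu}{D_k^{\mathrm{qu}}}
\newcommand{\nl}[1]{\lVert #1\rVert_{\mathrm{Lip}}}
\newcommand{\Fk}{\textup{(F$_\kappa$)}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\var}{var}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal distance between several random orbits]{Minimal distance between several random orbits under sharp mixing assumptions}
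\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how close $k$ orbits of a random dynamical system, driven by the same noise, come to each other before time $n$. The almost sure exponent is the larger of two terms, given by an annealed and a quenched dimension of order $k$. Gou\"ezel, Rousseau and Stadlbauer proved this for $k=2$, for Lipschitz systems with uniform stretched exponential mixing along the fibers and a $4$-mixing base. We prove it for every $k$ and for measurable fiber maps. We assume superpolynomial $k$-mixing of the sample measures, and a non-uniform superpolynomial mixing along the fibers which allows tempered random constants. Five counterexamples show that the two speeds, the control on the random constant, the order of mixing and the finite dimension of the space are all needed.
\end{abstract}

\maketitle

\section{Introduction}

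\subsection{Main results}

We consider $k\ge2$ orbits of a random dynamical system, all driven by the same realization of the noise, and ask how close together they come before time $n$. The noise is a probability preserving system $(\Omega,\theta,\Pbb)$, and the phase space is a separable metric space $(X,d)$. We are given maps $T_\omega:X\to X$, jointly measurable in $(\omega,x)$, and a measurable family of probability measures $\mu_\omega$ on $X$, the sample measures, with $(T_\omega)_*\mu_\omega=\mu_{\theta\omega}$ for almost every $\omega$. Put $T^n_\omega=T_{\theta^{n-1}\omega}\circ\dots\circ T_\omega$ and $\mu=\int\mu_\omega\dd\Pbb(\omega)$. The minimal distance is
\[
m_n=m_n(\omega;x_1,\dots,x_k)=\min_{0\le i_1,\dots,i_k<n}\diam\bigl(T_\omega^{i_1}x_1,\dots,T_\omega^{i_k}x_k\bigr).
\]
In statements about $m_n$, \emph{almost surely} means for $\Pbb$-almost every $\omega$ and $\mu_\omega^{\otimes k}$-almost every $(x_1,\dots,x_k)$. This is the quenched problem. On a shift space, $-\log m_n$ measures the longest common substring of $k$ sequences in a common random environment.

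For two orbits of an exponentially mixing deterministic system, Barros, Liao and Rousseau~\cite{BLR} showed that the decay of $m_n$ is given by the correlation dimension. This extends the law of Arratia and Waterman~\cite{AW} for sequence matching. The annealed problem, where each orbit has its own noise, was solved in~\cite{CLR}. Barros and Rousseau~\cite{BR} treated $k$ orbits in the deterministic and annealed cases, and raised the quenched problem for $k$ orbits in~\cite[Section~3.1]{BR}. For deterministic systems there are also results through inducing~\cite{RT}, finer almost sure rates~\cite{KKPT,Sh}, and limit laws for simultaneous encounters~\cite{ACFP}. The quenched results that we know of concern two orbits. They are due to Rousseau~\cite{Ro} for a class of random subshifts, and to Gou\"ezel, Rousseau and Stadlbauer~\cite{GRS} in a general setting.

For a finite measure $\eta$ on $X$, let
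\[
I(\eta,r)=\eta^{\otimes k}\{(x_1,\dots,x_k):\diam(x_1,\dots,x_k)\le r\}.
\]
The annealed and quenched dimensions of order $k$ are
\[
\Dan=\lim_{r\to0}\frac{\log I(\mu,r)}{(k-1)\log r},\qquad
\Dqu=\lim_{r\to0}\frac{\log\int I(\mu_\omega,r)\dd\Pbb(\omega)}{(k-1)\log r},
\]
when these limits exist in $[0,\infty]$. We use the conventions $1/0=\infty$ and $1/\infty=0$. The more usual integral $\int\eta(B(x,r))^{k-1}\dd\eta(x)$ lies between $I(\eta,r)$ and $I(\eta,2r)$, so it gives the same dimensions.

The main theorem of~\cite{GRS} states that, for $k=2$, the ratio $-\log m_n/\log n$ tends almost surely to $\max\{2/D_2^{\mathrm{an}},1/D_2^{\mathrm{qu}}\}$. It assumes that $X$ is compact with bounded local complexity, and that the skew product and the map $\omega\mapsto\mu_\omega$ are Lipschitz. It also assumes that the fibers mix at a stretched exponential rate uniformly in $\omega$, and that the base is $4$-mixing at such a rate.

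Our result is the following. Its two mixing conditions are defined in Paragraph~\ref{subsec:assumptions}, and \emph{rapidly} means faster than every polynomial.

\begin{thm}\label{thm:main}
Let $k\ge2$ and let $X$ have finite upper box dimension. Assume that the system mixes rapidly along the fibers, and that the sample measures are rapidly $k$-mixing. If $\Dan$ and $\Dqu$ exist, then almost surely
\begin{equation}\label{eq:main}
\frac{-\log m_n}{\log n}\longrightarrow\frac1{k-1}\max\Bigl\{\frac{k}{\Dan},\frac{1}{\Dqu}\Bigr\}.
\end{equation}
\end{thm}

For $k\ge3$ this answers the question of~\cite{BR}. For $k=2$ it contains the theorem of~\cite{GRS} and weakens each of its assumptions. The fiber maps need only be measurable, ordinary mixing replaces $4$-mixing, and superpolynomial rates suffice. Mixing along the fibers may also be far from uniform. For instance, a bound $C(\omega)e^{-cn}$ with a tempered constant $C(\omega)$ is enough. This is the form that decay of correlations usually takes for systems that only expand on average (see~\cite{Bu,DGS}).

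The first term in~\eqref{eq:main} comes from meetings at $k$ distant times, and the second from simultaneous meetings. For $k\ge3$ there are mixed possibilities, one for each partition of the $k$ orbits into simultaneous groups. A convexity inequality shows that they never dominate.

The second result shows that the assumptions are sharp.

\begin{thm}\label{thm:sharp}
Fix $k\ge2$, $A>0$ and $\kappa\in(0,1)$. For each item below, there is a random dynamical system on a compact metric space for which $\Dan$ and $\Dqu$ exist and \eqref{eq:main} fails almost surely. This system satisfies all the assumptions of Theorem~\ref{thm:main} but one, which is weakened as follows.
\begin{enumerate}
\item[(a)] The fiberwise correlations at time $n$ are $O(n^{-A})$, uniformly in $\omega$.
\item[(b)] The fiberwise correlations are at most $C(\omega)e^{-n}$, with $\log^+C\in L^\kappa(\Pbb)$.
\item[(c)] The sample measures are mixing of all orders, at the rate $O(n^{-A})$.
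\item[(d)] \textup{(For $k\ge3$.)} The measures $\mu_{\theta^i\omega}$ are $(k-1)$-wise independent. In particular the sample measures are rapidly $(k-1)$-mixing.
\item[(e)] The box dimension of $X$ is infinite.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:main} does apply when $\log^+C\in L^\kappa$ for all $\kappa<1$, so (b) identifies the critical integrability exponent. In contrast, the quenched limit theorems of~\cite{Au} need no assumption on the random constant. The examples for (a) and (c) are variants of a skew product over a rotation, which Rousseau and Todd~\cite{RT} used to show that the deterministic law can fail under slow mixing. Sharpness refers to the general statement: particular slowly mixing systems do obey the law, as~\cite{RT} also shows.

In the deterministic case no geometric assumption is needed at all. For Lipschitz observables, the next statement removes the exponential rate, the doubling condition and the condition on annuli from the corresponding result of~\cite{BR}.

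\begin{thm}\label{thm:det}
Let $T$ preserve a probability measure $\mu$ on a separable metric space, with superpolynomial decay of correlations for bounded Lipschitz functions. Let $\underline D_k$ and $\overline D_k$ be the liminf and limsup of $\log I(\mu,r)/((k-1)\log r)$ as $r\to0$. Then, $\mu^{\otimes k}$-almost everywhere,
\[
\limsup_{n\to\infty}\frac{-\log m_n}{\log n}=\frac{k}{(k-1)\underline D_k},\qquad
\liminf_{n\to\infty}\frac{-\log m_n}{\log n}=\frac{k}{(k-1)\overline D_k}.
\]
\end{thm}

\subsection{The technical assumptions}\label{subsec:assumptions}

A sequence \emph{decays rapidly} if it is $O(n^{-A})$ for every $A$. The norm $\nl{f}$ is the sum of the supremum norm and the Lipschitz constant of $f$. It is submultiplicative.

The space $X$ has finite upper box dimension if there is $d_0$ such that, for all small $r$, it can be covered by at most $r^{-d_0}$ balls of radius $r$. Bounded local complexity implies this, by~\cite[Lemma~3.3]{GRS}.

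The fiberwise correlations at time $g$ are measured by
\[
\psi_g(\omega)=\sup_{\nl f,\nl h\le1}\Bigl|\int f\cdot h\circ T^g_\omega\dd\mu_\omega-\int f\dd\mu_\omega\int h\dd\mu_{\theta^g\omega}\Bigr|.
\]
This function is measurable, since the supremum may be taken over a countable family.

\begin{definition}
For $\kappa>0$, condition \Fk{} holds if, for almost every $\omega$, the sequence
\[
g\longmapsto\max_{0\le i\le g^\kappa}\psi_g(\theta^i\omega)
\]
decays rapidly. The system \emph{mixes rapidly along the fibers} if \Fk{} holds for every $\kappa<1$.
\end{definition}

The implied constants may depend on $\omega$ in any way. Here are two sufficient conditions.
\begin{itemize}
\item If $\int\psi_g\dd\Pbb$ decays rapidly, then \Fk{} holds for every $\kappa>0$, by Markov's inequality and the Borel--Cantelli lemma. This covers uniform mixing.
\item If $\psi_g(\omega)\le C(\omega)e^{-cg}$ and $\log^+C(\theta^i\omega)=o(i^{1/\kappa})$ almost surely, then \Fk{} holds. The growth condition is satisfied if $\log^+C\in L^\kappa$. For $\kappa\le1$ it is also satisfied if $C$ is tempered, that is, if $\log^+C(\theta^i\omega)=o(i)$.
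\end{itemize}

We do not need a topology on the base. Instead we give $\Omega$ the pseudo-distance
\[
d_\mu(\omega,\omega')=\sup_{\nl f\le1}\Bigl|\int f\dd\mu_\omega-\int f\dd\mu_{\omega'}\Bigr|,
\]
and Lipschitz norms on $\Omega$ refer to $d_\mu$.

\begin{definition}
The sample measures are \emph{rapidly $k$-mixing} if there is a rapidly decaying sequence $\phi$ such that, for measurable Lipschitz functions $F_1,\dots,F_k$ on $\Omega$ and times $n_1<\dots<n_k$ with gaps at least $g$,
\begin{equation}\label{eq:kmix}
\Bigl|\int\prod_{j=1}^kF_j\circ\theta^{n_j}\dd\Pbb-\prod_{j=1}^k\int F_j\dd\Pbb\Bigr|\le\phi(g)\prod_{j=1}^k\nl{F_j}.
\end{equation}
\end{definition}

Taking some $F_j$ equal to $1$ gives the same bound for fewer functions. Suppose that $\Omega$ has a distance $d_\Omega$ for which $\theta$ satisfies~\eqref{eq:kmix}, and that $\omega\mapsto\mu_\omega$ is H\"older, meaning that $d_\mu\le Cd_\Omega^\beta$. Then the sample measures are rapidly $k$-mixing. Indeed, if $\nl F\le1$, the function $\inf_{\omega'}(F(\omega')+Ld_\Omega(\cdot,\omega'))$ is $L$-Lipschitz for $d_\Omega$ and within $C(2/L)^\beta$ of $F$. One then takes $L=\phi(g)^{-1/(2k)}$. In particular the assumptions of~\cite{GRS} imply ours for $k=2$.

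\subsection{More fine-grained results}

When the dimensions do not exist, we can still compute both the liminf and the limsup. Let
\[
\Delta(r)=\max\Bigl\{I(\mu,r)^{1/k},\int I(\mu_\omega,r)\dd\Pbb(\omega)\Bigr\},\qquad
\underline\delta=\liminf_{r\to0}\frac{\log\Delta(r)}{\log r},\qquad
\overline\delta=\limsup_{r\to0}\frac{\log\Delta(r)}{\log r}.
\]

\begin{thm}\label{thm:limsup}
Let $X$ have finite upper box dimension, and assume the two mixing conditions of Theorem~\ref{thm:main}. Then almost surely
\[
\limsup_{n\to\infty}\frac{-\log m_n}{\log n}=\frac1{\underline\delta},\qquad
\liminf_{n\to\infty}\frac{-\log m_n}{\log n}=\frac1{\overline\delta}.
\]
\end{thm}

If the dimensions exist, then $\underline\delta=\overline\delta=(k-1)\min\{\Dan/k,\Dqu\}$, which gives Theorem~\ref{thm:main}. Theorem~\ref{thm:limsup} splits into an upper and a lower bound for $-\log m_n$, and each uses only part of the assumptions. In both propositions we fix $\gamma>0$ and $\epsilon\in(0,1)$, and we write $r_n=n^{-\gamma}$ and $r^*=r(\log r)^2$.

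\begin{prop}\label{prop:upper}
Assume that $X$ has finite upper box dimension and that the sample measures are rapidly $k$-mixing. Almost surely, for every large enough power of two $n$,
\[
n\Delta(r_n^*)\le n^{-\epsilon}\quad\Longrightarrow\quad m_n>r_n.
\]
\end{prop}

\begin{prop}\label{prop:lower}
Assume that $X$ has finite upper box dimension, that the sample measures are rapidly $2$-mixing, and that the system mixes rapidly along the fibers. Almost surely, for every large enough power of two $n$,
\[
n\Delta(r_n)\ge n^{\epsilon}\quad\Longrightarrow\quad m_n\le8r_n^*.
\]
\end{prop}

Let us deduce Theorem~\ref{thm:limsup}. As $m_n$ is monotone, the liminf and limsup of $-\log m_n/\log n$ can be computed along powers of two. As $\Delta$ is monotone, $\underline\delta$ and $\overline\delta$ can be computed along the corresponding radii $r_n$, or along $r_n^*$. Take $\gamma$ rational, and then $\epsilon$ small.
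\begin{itemize}
\item If $\gamma\underline\delta>1$, Proposition~\ref{prop:upper} applies to all large powers of two, so the limsup is at most $\gamma$. If $\gamma\overline\delta>1$, it applies to infinitely many, so the liminf is at most $\gamma$.
\item If $\gamma\overline\delta<1$, Proposition~\ref{prop:lower} applies to all large powers of two, so the liminf is at least $\gamma$. If $\gamma\underline\delta<1$, it applies to infinitely many, so the limsup is at least $\gamma$.
\end{itemize}
This proves the theorem.

Formula~\eqref{eq:main} can fail when the base mixes slowly, but another description of $m_n$ holds for every base and every space. Let
\[
M_{\omega,n}=\sum_{i<n}\mu_{\theta^i\omega}.
\]
The minimal distance is found at the scale where $I(M_{\omega,n},r)$ crosses $1$.

\begin{thm}\label{thm:anybase}
Let $X$ be any separable metric space, and assume only that \Fk{} holds for every $\kappa>0$. Almost surely, for every $\epsilon>0$, for all large $n$ and all $r\in[n^{-1/\epsilon},1]$,
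\begin{enumerate}
\item[(i)] if $I(M_{\omega,n},r)\le n^{-\epsilon}$, then $m_n>r/2$;
\item[(ii)] if $I(M_{\omega,n},r)\ge n^{\epsilon}$, then $m_n\le16r$.
\end{enumerate}
\end{thm}

When $\Omega$ is a point, $I(M_{\omega,n},r)=n^kI(\mu,r)$. The argument just given, with $I(\mu,r)^{1/k}$ in place of $\Delta(r)$, then yields Theorem~\ref{thm:det}.

From~\cite{BLR,GRS} we take the use of first and second moments, with Lipschitz cutoffs and a splitting into near and far times. It is observed in~\cite{GRS} that superpolynomial rates suffice for all their estimates but one, the off-diagonal lower bound. That estimate is also where $4$-mixing and the Lipschitz property of the skew product are used. We avoid it by computing the second moment for fixed $\omega$, where the $k$ orbits are independent (Lemma~\ref{lem:second}). By duality in $\ell^k$, the base then enters the lower bound only through the Birkhoff sums of one scalar function. Non-uniformity is handled by keeping only well-chosen times (Lemma~\ref{lem:select}).

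Section~\ref{sec:examples} contains an application and the proof of Theorem~\ref{thm:sharp}. Propositions~\ref{prop:upper} and~\ref{prop:lower} and Theorem~\ref{thm:anybase} are proved in Section~\ref{sec:proofs}, which does not depend on Section~\ref{sec:examples}.

\section{Examples}\label{sec:examples}

Products of two spaces carry the maximum distance, and $\sigma$ is the left shift. For two sequences indexed by $\N=\{0,1,\dots\}$, we write $x\wedge y$ for the first index at which they differ.

\subsection{Markov chains in a random environment}

Let $\mathcal A$ be a finite alphabet with at least two letters. Let $\omega=(\omega_i)_{i\in\Z}$ be independent, identically distributed stochastic matrices on $\mathcal A$. Assume that, with positive probability, all entries of $\omega_0$ are positive. Then the Dobrushin contraction coefficients $c(\omega_i)\in[0,1]$ have mean less than $1$. Hence $\pi_\omega=\lim_n\pi\,\omega_{-n}\dotsm\omega_{-1}$ exists almost surely and does not depend on the probability vector $\pi$.

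On $X=\mathcal A^\N$, with the distance $e^{-x\wedge y}$, take $T_\omega=\sigma$. Let $\mu_\omega$ be the law of the chain with initial distribution $\pi_\omega$ and transitions $\omega_0,\omega_1,\dots$. Approximating a Lipschitz function by a function of the first $g/2$ letters gives
\[
\psi_g(\omega)\le C\Bigl(e^{-g/2}+\prod_{g/2\le i<g}c(\omega_i)\Bigr),
\]
whose mean is exponentially small. Changing the matrices $\omega_i$ with $|i|\ge g/2$ moves $\omega$ by at most $C(e^{-g/2}+\prod_{-g/2<i<0}c(\omega_i))$ for $d_\mu$. So Lipschitz functions on $\Omega$ are exponentially close in $L^1$ to functions of $(\omega_i)_{|i|<g/2}$, and \eqref{eq:kmix} follows by independence. Theorem~\ref{thm:main} therefore applies. The mixing is not uniform if, for example, the identity matrix has positive probability, so this case is outside~\cite{GRS} even for $k=2$.

Let $\varrho_{\mathrm{an}}$ and $\varrho_{\mathrm{qu}}$ be the spectral radii of the positive matrices with entries $(\E[\omega_0(a,b)])^k$ and $\E[\omega_0(a,b)^k]$. Summing over cylinders and using independence, we get $I(\mu,e^{-l})\asymp\varrho_{\mathrm{an}}^l$ and $\int I(\mu_\omega,e^{-l})\dd\Pbb\asymp\varrho_{\mathrm{qu}}^l$. Thus the length $-\log m_n$ of the longest common substring of $k$ chains satisfies, almost surely,
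\[
\frac{-\log m_n}{\log n}\longrightarrow\max\Bigl\{\frac{k}{-\log\varrho_{\mathrm{an}}},\frac1{-\log\varrho_{\mathrm{qu}}}\Bigr\}.
\]
For instance, let both rows of $\omega_0$ be $(p,1-p)$, or both be $(1-p,p)$, with equal probabilities, where $0<p<1$. Then $\varrho_{\mathrm{an}}=2^{1-k}$ and $\varrho_{\mathrm{qu}}=p^k+(1-p)^k$. The phase transition found in~\cite{GRS} for two orbits thus occurs for every $k$, at $p^k+(1-p)^k=2^{-(k-1)/k}$.

\subsection{Polynomial mixing along the fibers}\label{subsec:poly}

We prove Theorem~\ref{thm:sharp}(a). Fix $0<u\le1/(3A)$. Give the $2$-adic integers $\Z_2$ their Haar measure and the distance $2^{-j/u}$, where $j$ is the valuation of the difference. This measure has dimension $u$. Consider the random walk with independent steps $\xi_i$, uniform in $\{-1,0,1\}$. We use two facts.
\begin{itemize}
\item Almost surely, the walk moves by at most $n^{1/2+o(1)}$ before time $n$.
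\item Modulo $2^l$, its nontrivial eigenvalues have modulus at most $1-c4^{-l}$. Take $l=\lfloor\frac13\log_2g\rfloor$. After at least $g/2$ steps, the walk modulo $2^l$ is uniform up to an error in total variation that decays rapidly in $g$. Moreover, a $1$-Lipschitz function on $\Z_2$ is within $2^{-l/u}=O(g^{-A})$ of a function of the residue modulo $2^l$.
\end{itemize}

Let $\Omega$ be a point and $X=\{-1,0,1\}^\N\times\Z_2$, with the distance $3^{-(\xi\wedge\xi')/u}$ on the first factor. The map $T(\xi,t)=(\sigma\xi,t+\xi_0)$ preserves the product of the uniform measures. A function of norm at most $1$ is within $O(g^{-A})$ of a function of $\xi_0,\dots,\xi_{l-1}$ and $t\bmod2^l$. The steps $\xi_l,\dots,\xi_{g-1}$ randomize the residue, so $\psi_g=O(g^{-A})$. Both dimensions equal $2u$, and the right side of~\eqref{eq:main} is $\frac{k}{k-1}\cdot\frac1{2u}$.

Now fix $\epsilon>0$ and choose $l$ with $2^l\asymp n^{1/2+2\epsilon}$. Let $t_1,t_2$ be the second coordinates of $x_1,x_2$. If $n$ is large and $m_n\le2^{-l/u}$, then $t_1-t_2$ is congruent modulo $2^l$ to an integer of modulus at most $n^{1/2+\epsilon}$. This has probability $O(n^{-\epsilon})$. The Borel--Cantelli lemma along powers of two gives $\limsup(-\log m_n/\log n)\le1/(2u)$, so \eqref{eq:main} fails.

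\subsection{A random constant with heavy tails}

We prove Theorem~\ref{thm:sharp}(b). In this example $\Dqu$ is determined by rare environments, and each orbit reuses the same random digits at many of these rare times.

Let $W=\{0,1\}^\N$, with the distance $2^{-w\wedge w'}$. Let $Y=W^\N$, with its uniform measure $\lambda$ and the distance $\max\{e^{-(j+c)^3}:y_j(c)\ne y'_j(c)\}$. At scale $2^{-l}$ this distance sees $O(l^{2/3})$ digits. So $X=Y\times W$ is compact, with box dimension $1$.

The noise $\omega=(\ell_i,w_i)_{i\in\Z}$ consists of independent variables, with $\Pbb(\ell_i=s)=2^{-s}$ for $s\ge1$ and $w_i$ uniform in $W$. Choose $b\in(0,1)$ with $\kappa(1+2b)<1$, put $a=b/k$, and let $q$ be a large integer. Define
\[
\tau(\omega)=\min\{j\ge1:\ell_j\ge(1+2b)\ell_0\}.
\]
Let $\Phi_\omega(y)\in W$ be the digitwise sum modulo $2$ of $w_0$ and of the word whose digit of index $c$ is
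\[
y_{\tau(\omega)}(c)\ \text{ if }c<a\ell_0,\qquad 0\ \text{ if }a\ell_0\le c<q\ell_0,\qquad y_0(c)\ \text{ if }c\ge q\ell_0.
\]
Let $\mu_\omega$ be the image of $\lambda$ under $y\mapsto(y,\Phi_\omega(y))$, and let $T_\omega(y,w)=(\sigma y,\Phi_{\theta\omega}(\sigma y))$.

\emph{Mixing.} The map $T_\omega^g$ depends only on $y_g,y_{g+1},\dots$. If $g>\tau(\omega)$ and $\nl f\le1$, then $f(y,\Phi_\omega(y))$ is within $e^{-g^3}$ of a function of $y_0,\dots,y_{g-1}$. Hence $\psi_g(\omega)\le2e^{\tau(\omega)}e^{-g}$ for all $g$. Since $\E[\tau\mid\ell_0]\le2^{(1+2b)\ell_0}$, Jensen's inequality gives $\E\tau^\kappa<\infty$.

Suppose that $\omega$ and $\omega'$ agree at the times $0,\dots,g-1$. Then either $\mu_\omega=\mu_{\omega'}$, or $\tau(\omega)$ and $\tau(\omega')$ are both at least $g$. In the second case, exchanging the words $y_{\tau(\omega)}$ and $y_{\tau(\omega')}$ shows that $d_\mu(\omega,\omega')\le e^{-g^3}$. So the sample measures are rapidly mixing of all orders.

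\emph{Dimensions.} The measure $\mu$ is uniform on $X$, so $\Dan=1$. Given $\omega$, points with law $\mu_\omega$ are within $2^{-l}$ of each other exactly when they agree on a certain set of digits of $y$. This set has $\min(a\ell_0,l)+(l-q\ell_0)_++O(l^{2/3})$ elements. Therefore
\[
\int I(\mu_\omega,2^{-l})\dd\Pbb=2^{o(l)}\sum_{s\ge1}2^{-s-(k-1)(\min(as,l)+(l-qs)_+)}=2^{-l(1+(k-1)a)/q+o(l)},
\]
since the terms increase up to $s=l/q$ and then decrease geometrically. So $\Dqu$ exists, and the right side of~\eqref{eq:main} is at least $q/(1+(k-1)a)$.

\emph{Minimal distance.} Put $L=\log_2n$, $s_0=L/(1+b)$ and $l=\lceil qs_0+2L\rceil$. If $m_n\le2^{-l}$, then the $W$-coordinates of the first two orbits share their first $l$ digits at some times $i,i'<n$. There are three cases.
\begin{itemize}
\item $i\ne i'$. As $w_i$ and $w_{i'}$ are independent and uniform, the total probability is at most $n^22^{-l}\le2^{-qs_0}$.
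\item $i=i'$ and $\ell_i\le s_0$. The two orbits then agree on at least $2L$ prescribed digits of $y_i$. The total probability is at most $1/n$.
\item $i=i'$ and $\ell_i>s_0$. Outside an event of probability $O(2^{-bs_0})$, we have $\ell_j<(1+2b)s_0$ for all $j<n$. Then $i+\tau(\theta^i\omega)$ is the first $j\ge n$ with $\ell_j\ge(1+2b)\ell_i$, so it takes at most $3s_0$ values as $i$ varies. For one of these values $j$, the two orbits agree on the digits $c<as_0$ of $y_j$. This has probability at most $3s_02^{-as_0}$.
\end{itemize}
These bounds are summable along powers of two. Hence $\limsup(-\log m_n/\log n)\le2+q/(1+b)$ almost surely. As $(k-1)a<b$, this contradicts~\eqref{eq:main} when $q$ is large.

\subsection{Systems driven by a stationary process}

The last three examples share one construction. Let $(z_i)_{i\in\Z}$ be a stationary process in a compact metric space $Z$, whose marginal has dimension $u$ of order $k$. Let $(\Omega,\theta,\Pbb)$ be its path space. Let $Y=\{0,1\}^\N$, with the uniform measure $\lambda$ and the distance $2^{-(y\wedge y')/v}$, so that $I(\lambda,r)\asymp r^{v(k-1)}$. Set
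\[
X=Z\times Y,\qquad T_\omega(z,y)=(z_1,\sigma y),\qquad\mu_\omega=\delta_{z_0}\otimes\lambda.
\]
The fibers mix exponentially, uniformly in $\omega$. A $1$-Lipschitz function on $\Omega$ is a $1$-Lipschitz function of $z_0$. We have $\Dan=u+v$ and $\Dqu=v$, so the right side of~\eqref{eq:main} is
\[
E=\frac1{k-1}\max\Bigl\{\frac k{u+v},\frac1v\Bigr\}.
\]

\begin{lem}\label{lem:cluster}
Suppose that almost surely, along some sequence $n\to\infty$, at least $n^{\gamma v(k-1)-o(1)}$ tuples $(i_1,\dots,i_k)\in[0,n)^k$ satisfy $\diam(z_{i_1},\dots,z_{i_k})\le n^{-\gamma}$. Then $\limsup(-\log m_n/\log n)\ge\gamma$ almost surely.
\end{lem}

\begin{proof}
For $0<\gamma'<\gamma$, we have $I(M_{\omega,n},n^{-\gamma'})\ge n^{(\gamma-\gamma')v(k-1)-o(1)}$ along this sequence. Apply Theorem~\ref{thm:anybase}(ii).
\end{proof}

\subsubsection*{Polynomial mixing of the base: proof of Theorem~\ref{thm:sharp}\textup{(c)}}
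Let $(z_i)$ be the stationary walk on $\Z_2$ of Paragraph~\ref{subsec:poly}, and take $v=u/k$. Then $E=1/((k-1)v)$. The second fact in that paragraph and the Markov property give~\eqref{eq:kmix} at every order, with $\phi(g)=O(g^{-A})$. By the first fact, the walk visits at most $n^{1/2+o(1)}$ points before time $n$. By H\"older's inequality, at least $n^{(k+1)/2-o(1)}$ tuples satisfy $z_{i_1}=\dots=z_{i_k}$. Lemma~\ref{lem:cluster} applies with $\gamma=\frac{k+1}2E>E$.

\subsubsection*{Mixing of order $k-1$: proof of Theorem~\ref{thm:sharp}\textup{(d)}}
We start from a classical way of producing limited independence, by matching moments (see for instance~\cite{BGP}).

\begin{lem}\label{lem:vector}
Let $k\ge3$. There is $c>0$ such that, for all large $N$, some random vector in $\{1,\dots,N\}^N$ has the following properties. Its entries are uniform and $(k-1)$-wise independent. With probability at least $c$, some value occurs at least $cN^{1/(k-1)}$ times.
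\end{lem}

\begin{proof}
Let $t=\lfloor N^{1/(k-1)}\rfloor$, and let $L_0,\dots,L_{k-1}$ be the Lagrange polynomials for the nodes $0,\dots,k-1$. They satisfy $|L_j(t)|\le t^{k-1}\le N$. Put $c_0=1/(3\cdot k!)$ and
\[
\pi=\mathrm{Bin}(N,1/N)+\frac{c_0}{N}\Bigl(\delta_t-\sum_{j<k}L_j(t)\delta_j\Bigr).
\]
The binomial mass at $j$ tends to $e^{-1}/j!$, so $\pi$ is a probability measure for large $N$. Its moments of order at most $k-1$ are those of the binomial law. In particular its mean is $1$, and $c_0/N\le\pi(t)\le1/t\le1/2$.

Form an $N\times N$ array of zeros and ones with independent rows. In each row the number of ones has law $\pi$, and their positions are uniformly random. Any $j\le k-1$ entries of a row all equal one with probability $N^{-j}$, by the equality of factorial moments. Hence any $k-1$ columns consist of independent Bernoulli variables with mean $1/N$. Independently for each column, select uniformly a row with a one in that column, or any row if there is none. The selected indices form a vector with uniform, $(k-1)$-wise independent entries.

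With probability at least $1-e^{-c_0}$, some row has exactly $t$ ones. Condition on the index and the entries of the first such row. Each entry of another row then equals one with probability at most $2/N$. By Jensen's inequality, our row is selected in each of its $t$ columns with probability at least $1/3$. So it is selected in at least $t/6$ of them with probability at least $1/5$.
\end{proof}

For each large $s$, let $N_s=2^{s!}$ and define a process $(z_i^s)_{i\in\Z}$ in $\{0,1\}^{s!}$ as follows. Cut $\Z$ into intervals by a stationary renewal process, whose lengths are $1$ or $N_s$ with equal probabilities. Independently, fill each long interval with a copy of the vector of Lemma~\ref{lem:vector}, and each short one with a uniform letter. Take these processes independent for different $s$. Let $z_i\in Z=\{0,1\}^\N$ be the concatenation of the words $z_i^s$, and give $Z$ the distance $2^{-z\wedge z'}$. The $z_i$ are uniform and $(k-1)$-wise independent, and $u=1$. With $v=k/(k-1)^2$ we get
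\[
E=\max\Bigl\{\frac{k(k-1)}{k^2-k+1},\frac{k-1}k\Bigr\}<1.
\]

Put $n=2N_s$. With probability at least $c/2$, some value of $z_i^s$ occurs at least $cN_s^{1/(k-1)}$ times in $[0,n)$. By independence, this almost surely happens for infinitely many $s$. The words of index less than $s$ have total length at most $2(s-1)!$, so they take $n^{o(1)}$ values. Hence $n^{1/(k-1)-o(1)}$ of these times also share all those words, and the corresponding $z_i$ are within $1/n$ of each other. This gives $n^{k/(k-1)-o(1)}$ tuples, and Lemma~\ref{lem:cluster} applies with $\gamma=1>E$.

\subsubsection*{Infinite dimension: proof of Theorem~\ref{thm:sharp}\textup{(e)}}
Here concentration of measure prevents Lipschitz functions from detecting slow coordinates. Starting from $n_1=2$, define
\[
b_s=3^{n_s},\qquad B_s=b_1+\dots+b_s,\qquad n_{s+1}=4^{sB_s}.
\]
Let $Z=\prod_{s\ge1}\{0,1\}^{b_s}$, with the distance $\max_s2^{-s}h_s$, where $h_s$ is the normalized Hamming distance on the factor of index $s$. At each time, and independently for each $s$, this factor is resampled uniformly with probability $1/n_s$, and is otherwise unchanged. This defines a stationary process with uniform marginal. By Hoeffding's inequality, two independent uniform points are within $2^{-s-2}$ with probability at most $e^{-b_s/8}$. So $u=\infty$. We take $v=1$, and then $E=1/(k-1)$.

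Let $G$ be $1$-Lipschitz on $Z$, and let $G_s$ be its conditional expectation given the first $s$ factors. Changing one digit of the factor of index $j$ changes $G$ by at most $2^{-j}/b_j$. By orthogonality of martingale differences,
\[
\|G-G_s\|_{L^2}^2\le\sum_{j>s}4^{-j}/b_j\le1/b_{s+1}.
\]
Given a large $g$, let $s$ be maximal with $n_s\le\sqrt g$. Then $\|G-G_s\|_{L^2}\le e^{-\sqrt g/2}$. In any $g$ consecutive steps, the first $s$ factors are all resampled, except with probability at most $\sqrt g\,e^{-\sqrt g}$. Hence \eqref{eq:kmix} holds at every order, with $\phi(g)=O(e^{-\sqrt g/2})$.

Now put $n=2^{sB_s}$. The probability that a factor of index greater than $s$ is resampled before time $n$ is at most $2n/n_{s+1}=2/n$, which is summable in $s$. So almost surely, for large $s$, the points $z_0,\dots,z_{n-1}$ take at most $2^{B_s}=n^{1/s}$ values. Then $n^{k-o(1)}$ tuples have diameter zero, and Lemma~\ref{lem:cluster} applies with $\gamma=kE>E$. This completes the proof of Theorem~\ref{thm:sharp}.

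\section{Proofs}\label{sec:proofs}

\subsection{Preliminaries}

We only consider $\omega$ for which $(T_{\theta^i\omega})_*\mu_{\theta^i\omega}=\mu_{\theta^{i+1}\omega}$ for all $i\ge0$. Balls are closed, and $C$ denotes a constant depending only on $k$.

When $X$ has finite box dimension, $I(\eta,r)$ can be replaced by an $\ell^k$ norm. Such a discretization is used in~\cite{GRS} with cutoffs of bounded overlap. We use normalized exponential weights instead, in the spirit of the random partitions of metric spaces in~\cite{CKR}. For small $r$, choose at most $r^{-d_0}$ points $z_p$ such that the balls $B(z_p,r)$ cover $X$. Put
\[
u_p(x)=e^{-d(x,z_p)/r},\qquad U(x)=\Bigl(\sum_pu_p(x)^k\Bigr)^{1/k},\qquad\rho_p=u_p/U.
\]
For a finite measure $\eta$, let $\widehat\eta$ be the vector $(\int\rho_p\dd\eta)_p$.

\begin{lem}\label{lem:kernel}
We have $\nl{\rho_p}\le3/r$ and $\|\widehat\eta\|_k\le\eta(X)$. Moreover,
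\[
e^{-2k}I(\eta,r)\le\|\widehat\eta\|_k^k\le I(\eta,r^*)+\eta(X)^k\zeta(r),\qquad\text{where }\zeta(r)=r^{-d_0}e^{1-(\log r)^2/2}.
\]
\end{lem}

\begin{proof}
We have $U\ge e^{-1}$ and $\sum_p\rho_p^k=1$. The functions $\log u_p$ and $\log U$ are $1/r$-Lipschitz. So $\log\rho_p$ is $2/r$-Lipschitz, and so is $\rho_p$, since $\rho_p\le1$.

The quantity $\|\widehat\eta\|_k^k$ is the integral of $H=\sum_p\rho_p(x_1)\dotsm\rho_p(x_k)$ against $\eta^{\otimes k}$. By H\"older's inequality, $H\le1$. If $\diam(x_1,\dots,x_k)\le r$, then $\rho_p(x_a)\ge e^{-2}\rho_p(x_1)$ for all $a$ and $p$, so $H\ge e^{-2k}$. If the diameter exceeds $r^*$, then for each $p$ some $x_a$ is at distance at least $r^*/2$ from $z_p$. For this $a$ we have $\rho_p(x_a)\le e^{1-r^*/(2r)}$, so $H\le\zeta(r)$.
\end{proof}

Note that $\zeta(r_n)$ decays rapidly in $n$. Write $R_p(\omega)=\int\rho_p\dd\mu_\omega$. By the definition of $d_\mu$,
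\begin{equation}\label{eq:Rp}
0\le R_p\le1,\qquad\nl{R_p}\le4/r.
\end{equation}

\subsection{Upper bounds}

For fixed $\omega$, the $k$ orbits are independent and $T^i_\omega x_a$ has law $\mu_{\theta^i\omega}$. A union bound over the times gives
\begin{equation}\label{eq:first}
\mu_\omega^{\otimes k}(m_n\le r)\le I(M_{\omega,n},r).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:anybase}\textup{(i)}]
It is enough to treat a fixed $\epsilon$ and a fixed $\omega$. Let $N$ be a power of two. Consider the $O(\log N)$ radii $r'=2^{-j}$ in $[(2N)^{-1/\epsilon}/2,1]$. For each of them, let $n'$ be the largest integer in $[N,2N)$ with $I(M_{\omega,n'},r')\le N^{-\epsilon}$, if there is one. By~\eqref{eq:first} and the Borel--Cantelli lemma, almost surely $m_{n'}>r'$ for all these pairs $(n',r')$ once $N$ is large.

Now let $n\in[N,2N)$ and $r$ satisfy the hypothesis of (i). Take $r'\in(r/2,r]$. Then $n'$ exists and $n\le n'$, so $m_n\ge m_{n'}>r/2$.
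\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $r=r_n$ and assume that $n\Delta(r^*)\le n^{-\epsilon}$. By~\eqref{eq:first} and Lemma~\ref{lem:kernel}, the probability that $m_n\le r$ is at most
\begin{equation}\label{eq:moment}
e^{2k}\sum_p\E\Bigl(\sum_{i<n}R_p\circ\theta^i\Bigr)^k.
\end{equation}
We bound these moments as in Rosenthal's inequality~\cite{Ros}. Let $g=\lceil n^{\epsilon/(4k)}\rceil$, and split $[0,n)$ into its residue classes $J$ modulo $g$. By convexity,
\[
\E\Bigl(\sum_{i<n}R_p\circ\theta^i\Bigr)^k\le g^k\max_J\E\Bigl(\sum_{i\in J}R_p\circ\theta^i\Bigr)^k.
\]
Expand the last power, and group the tuples of times according to the partition $\pi$ of $\{1,\dots,k\}$ that records which times are equal. Distinct times are at least $g$ apart. So \eqref{eq:kmix} and \eqref{eq:Rp} give
\[
\E\Bigl(\sum_{i\in J}R_p\circ\theta^i\Bigr)^k\le\sum_\pi\prod_{B\in\pi}\bigl(n\E[R_p^{|B|}]\bigr)+n^k(4/r)^k\phi(g).
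\]
Let $H_p=\max\{n\E[R_p],(n\E[R_p^k])^{1/k}\}$. For $1\le b\le k$, H\"older's inequality gives
\[
n\E[R_p^b]\le\bigl(n\E[R_p]\bigr)^{\frac{k-b}{k-1}}\bigl(n\E[R_p^k]\bigr)^{\frac{b-1}{k-1}}\le H_p^b.
\]
So every partition contributes at most $H_p^k$. By Lemma~\ref{lem:kernel},
\[
\sum_pH_p^k\le n^k\|\widehat\mu\|_k^k+n\int\|\widehat{\mu_\omega}\|_k^k\dd\Pbb\le(n\Delta(r^*))^k+n\Delta(r^*)+2n^k\zeta(r)=O(n^{-\epsilon}).
\]
The mixing errors add up to at most $g^kr^{-d_0}n^k(4/r)^k\phi(g)$, which decays rapidly in $n$. Hence \eqref{eq:moment} is $O(g^kn^{-\epsilon})=O(n^{-3\epsilon/4})$. This is summable along powers of two, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\subsection{Lower bounds}

The first lemma is a converse to~\eqref{eq:first}. It concerns a single $\omega$, and holds in any separable metric space.

\begin{lem}\label{lem:second}
Let $J\subset[0,n)$ be a set of times, $g\ge1$ an integer and $r\in(0,1]$. Suppose that $\psi_{i'-i}(\theta^i\omega)\le\Psi$ whenever $i,i'\in J$ and $i'-i\ge g$. With $M=\sum_{i\in J}\mu_{\theta^i\omega}$, we have
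\[
\mu_\omega^{\otimes k}(m_n>8r)\le C\Bigl(\frac{g}{I(M,r)^{1/k}}+\frac{n^{2k}\Psi}{r^2}\Bigr).
\]
\end{lem}

\begin{proof}
Put $\Lambda=I(M,r)^{1/k}$. We may assume that $\Lambda\ge2g$. Let $\Gamma$ be the sum, over $i,i'\in J$, of the laws of $(T_\omega^ix,T_\omega^{i'}x)$ under $\mu_\omega$. Let $N$ be the part of this sum where $|i-i'|<g$. Both marginals of $N$ are at most $2gM$. Put $Q=N+M\otimes M$. The measures $\Gamma$ and $Q$ have mass at most $2n^2$. By the assumption on $\psi$, for nonnegative Lipschitz functions $f$ and $h$,
\begin{equation}\label{eq:Gamma}
\int f(z)h(z')\dd\Gamma\le\int f(z)h(z')\dd Q+n^2\Psi\nl f\nl h.
\end{equation}
Let $\chi$ be equal to $1$ on $[0,1]$, to $0$ on $[2,\infty)$, and affine in between. In this proof, expectations are taken with $\omega$ fixed.

\emph{Case 1: some ball satisfies $M(B(z,2r))>\Lambda$.} Let $f=\chi(d(\cdot,z)/(2r))$ and $V(x)=\sum_{i\in J}f(T_\omega^ix)$. Then $\nl f\le2/r$ and $\E V=\int f\dd M\ge\Lambda$. By~\eqref{eq:Gamma},
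\[
\var V\le2g\,\E V+4n^2\Psi r^{-2}.
\]
Chebyshev's inequality gives $\mu_\omega(V=0)\le2g/\Lambda+4n^2\Psi r^{-2}$. If $V(x_a)>0$ for every $a$, then all $k$ orbits visit $B(z,4r)$, so $m_n\le8r$. This proves the bound.

\emph{Case 2: every ball of radius $2r$ has $M$-measure at most $\Lambda$.} For $\mathbf z\in X^k$ let $K(\mathbf z)=\chi(\diam(\mathbf z)/r)$. In each variable, $K$ has Lipschitz norm at most $2/r$. Define
\[
S=\sum_{i_1,\dots,i_k\in J}K(T_\omega^{i_1}x_1,\dots,T_\omega^{i_k}x_k).
\]
If $S>0$ then $m_n\le2r$. By independence of the orbits,
\[
\E S=\int K\dd M^{\otimes k}\ge\Lambda^k,\qquad\E S^2=\int K(\mathbf z)K(\mathbf z')\prod_{a=1}^k\dd\Gamma(z_a,z_a').
\]
When all pairs but $(z_a,z'_a)$ are fixed, the last integrand has the form $f(z_a)h(z_a')$. So \eqref{eq:Gamma} lets us replace the $k$ copies of $\Gamma$ by $Q$, one after the other:
\[
\E S^2\le\int K(\mathbf z)K(\mathbf z')\prod_{a=1}^k\dd Q(z_a,z_a')+Cn^{2k}\Psi r^{-2}.
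\]
Expand the product according to the set $B$ of indices $a$ for which $N$ is chosen rather than $M\otimes M$. The term $B=\emptyset$ is $(\E S)^2$.

If $B\ne\emptyset$, pick $a_0\in B$. For $K(\mathbf z')$ to be nonzero, every $z'_a$ must lie in $B(z'_{a_0},2r)$. So integrating $K(\mathbf z')$ over the variables $z'_a$ with $a\notin B$ gives at most $\Lambda^{k-|B|}$. The remaining integrand $K(\mathbf z)$ does not depend on $\mathbf z'$, and the first marginal of $N$ is at most $2gM$. The term is therefore at most
\[
(2g)^{|B|}\Lambda^{k-|B|}\,\E S\le2g\Lambda^{k-1}\,\E S.
\]
Thus $\var S\le Cg\Lambda^{k-1}\E S+Cn^{2k}\Psi r^{-2}$. Since $\E S\ge\Lambda^k\ge1$, Chebyshev's inequality gives the required bound for the probability that $S=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anybase}\textup{(ii)}]
Fix $\epsilon$ and a typical $\omega$, and let $N$ and $r'$ be as in the proof of (i). This time, let $n'$ be the smallest integer in $[N,2N)$ with $I(M_{\omega,n'},r')\ge N^\epsilon$, if there is one. Apply Lemma~\ref{lem:second} with $J=[0,n')$ and $g=\lceil N^{\epsilon/(2k)}\rceil$. By \Fk{} with $\kappa=3k/\epsilon$, we can take $\Psi$ rapidly decaying in $N$. So $m_{n'}>8r'$ has probability $O(N^{-\epsilon/(2k)})$, uniformly in $r'$. Almost surely, $m_{n'}\le8r'$ for all these pairs once $N$ is large.

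If $n\in[N,2N)$ and $r$ satisfy the hypothesis of (ii), take $r'\in[r,2r)$. Then $n'$ exists and $n'\le n$, so $m_n\le m_{n'}\le16r$.
\end{proof}

Under the assumptions of Proposition~\ref{prop:lower}, the fibers may keep their memory for a long time, so we cannot take $J=[0,n)$. The next lemma selects suitable times. Its idea is that an event of probability $h$ in the base recurs after about $1/h$ steps. By \Fk{} with $\kappa$ close to $1$, the fibers forget their past almost as quickly, in a positive proportion of the windows of that length.

\begin{lem}\label{lem:select}
Assume that the sample measures are rapidly $2$-mixing and that the system mixes rapidly along the fibers. Fix $\epsilon\in(0,1)$ and $A,B>0$. For $n$ in a set of powers of two, let $F_n:\Omega\to[0,1]$ satisfy $\nl{F_n}\le n^B$ and $\E F_n\ge n^{\epsilon-1}$. Then, for almost every $\omega$ and all large $n$ in this set, there is $J\subset[0,n)$ such that
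\[
\sum_{i\in J}F_n(\theta^i\omega)\ge n^{\epsilon/2}\qquad\text{and}\qquad\psi_{i'-i}(\theta^i\omega)\le n^{-A}\ \text{ for all }i<i'\text{ in }J.
\]
\end{lem}

\begin{proof}
Write $F=F_n$. Let $\beta=\epsilon/10$ and $\kappa=1/(1+\beta)$.

\emph{Step 1: a level set.} We have $F\le1/n+\sum_\alpha2\alpha\,1_{F\ge\alpha}$, where $\alpha$ runs over the numbers $2^{-j}$ in $[1/n,1]$. So, for large $n$, one of these levels satisfies
\begin{equation}\label{eq:level}
\alpha h\ge n^{\epsilon-\beta-1},\qquad\text{where }h=\Pbb(F\ge\alpha).
\end{equation}
Put $t=\lceil n^{2\beta}/h\rceil$. By~\eqref{eq:level}, $t\le n/2$ for large $n$.

\emph{Step 2: almost all windows of length $t$ meet the level set.} Let $E_n$ be the set of $\omega$ such that $F(\theta^i\omega)\le\alpha/2$ for all $i<t$. The function $H=\min\{1,(2F/\alpha-1)_+\}$ satisfies $\E H\ge h$ and $\nl H\le3n^{B+1}$. The sum $\sum_{i<t}H\circ\theta^i$ vanishes on $E_n$. Splitting the pairs of times at the gap $g_0=\lceil n^\beta\rceil$, we see that its variance is at most $2g_0t\,\E H+t^2\phi(g_0)\nl H^2$. By Chebyshev's inequality,
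\[
\Pbb(E_n)\le\frac{2g_0}{th}+\frac{\phi(g_0)\nl H^2}{h^2}=O(n^{-\beta}).
\]
By Markov's inequality and the Borel--Cantelli lemma, for almost every $\omega$ and large $n$, at most $n^{1-\beta/2}$ integers $j<n$ satisfy $\theta^j\omega\in E_n$.

\emph{Step 3: a positive proportion of the windows mix well.} Let $A'=(A+1)/(2\beta)$. For $L\in\N$, define
\[
G_L=\{\omega:\psi_g(\theta^i\omega)\le Lg^{-A'}\text{ for all }g\ge1\text{ and }0\le i\le g^\kappa\}.
\]
By \Fk{}, the union of the $G_L$ has full measure. By Birkhoff's theorem, almost every point of $G_L$ returns to $G_L$ with positive frequency. Combine this with Step 2. For almost every $\omega$, there are $L$ and $c>0$ such that, for large $n$, at least $cn$ integers $j<n/2$ satisfy $\theta^j\omega\in G_L\setminus E_n$.

\emph{Step 4: choice of the times.} Let $g=\lceil t^{1+\beta}\rceil$. Then $t\le g^\kappa\le g$ and $n^{2\beta}\le g\le4n^{3\beta}/h$. Among the integers $j$ of Step 3, at least $cn/(2g)$ lie in the same class modulo $2g$. For each of these, choose $i\in[j,j+t)$ with $F(\theta^i\omega)>\alpha/2$. The chosen times form a set $J\subset[0,n)$ with gaps at least $g$. By~\eqref{eq:level}, for large $n$,
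\[
\sum_{i\in J}F(\theta^i\omega)\ge\frac{cn\alpha}{4g}\ge\frac c{16}\,n^{1-3\beta}\alpha h\ge\frac c{16}\,n^{\epsilon-4\beta}\ge n^{\epsilon/2}.
\]
Finally, let $i<i'$ be in $J$, and let $j$ be the integer from which $i$ was chosen. Then $i-j<t\le(i'-i)^\kappa$. As $\theta^j\omega\in G_L$, we get $\psi_{i'-i}(\theta^i\omega)\le Lg^{-A'}\le Ln^{-A-1}$. This is at most $n^{-A}$ for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Consider the powers of two $n$ with $n\Delta(r)\ge n^\epsilon$, where $r=r_n$. For a set of times $J$, write $M_J=\sum_{i\in J}\mu_{\theta^i\omega}$, so that $\widehat{M_J}=(\sum_{i\in J}R_p(\theta^i\omega))_p$. We define $F_n$ according to which term realizes the maximum in $\Delta(r)$.

If $\Delta(r)=\int I(\mu_\omega,r)\dd\Pbb$, let $F_n=\sum_pR_p^k$. Lemma~\ref{lem:kernel} gives $F_n\le1$ and $\E F_n\ge e^{-2k}\Delta(r)$. As $t\mapsto t^k$ is superadditive on $[0,\infty)$,
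\[
\|\widehat{M_J}\|_k^k\ge\sum_{i\in J}F_n(\theta^i\omega).
\]

Otherwise $\Delta(r)=I(\mu,r)^{1/k}$. Choose a nonnegative unit vector $w$ of $\ell^{k/(k-1)}$ with $\sum_pw_p\widehat\mu_p=\|\widehat\mu\|_k$, and let $F_n=\sum_pw_pR_p$. Lemma~\ref{lem:kernel} gives $F_n\le1$ and $\E F_n=\|\widehat\mu\|_k\ge e^{-2}\Delta(r)$. By H\"older's inequality,
\[
\|\widehat{M_J}\|_k\ge\sum_{i\in J}F_n(\theta^i\omega).
\]

In both cases $\E F_n\ge n^{\epsilon/2-1}$ for large $n$. By~\eqref{eq:Rp}, $\nl{F_n}\le r^{-d_0}(4/r)^k$, which is polynomial in $n$. Apply Lemma~\ref{lem:select} with $\epsilon/2$ in place of $\epsilon$ and $A=2k+2\gamma+1$. For almost every $\omega$ and large $n$, it provides a set $J$ with $\|\widehat{M_J}\|_k^k\ge n^{\epsilon/4}$. By Lemma~\ref{lem:kernel},
\[
I(M_J,r^*)\ge n^{\epsilon/4}-n^k\zeta(r)\ge n^{\epsilon/4}/2.
\]
Lemma~\ref{lem:second} applies to this set at the radius $r^*$, with $g=1$ and $\Psi=n^{-A}$. It gives
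\[
\mu_\omega^{\otimes k}(m_n>8r^*)\le C\bigl(n^{-\epsilon/(4k)}+n^{-1}\bigr).
\]
This is summable along powers of two. The Borel--Cantelli lemma, applied for fixed $\omega$, finishes the proof.
\end{proof}

\end{document}
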